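\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\calO}{\mathcal{O}}

\title[Lattice triangles and BHCR-mirror symmetry]{Lattice triangles and the Berglund-H\"ubsch-Chiodo-Ruan mirror symmetry for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
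Artebani, Boissi\`ere and Sarti proved by classification that Berglund-H\"ubsch-Chiodo-Ruan mirror K3 surfaces of the form $x^2=f(y,z,w)$ lie in Dolgachev-Voisin mirror families. We give a short uniform proof, which reads all three Nikulin invariants from two lattice triangles exchanged by transposition.
\end{abstract}

\maketitle

\section{Introduction}
Berglund and H\"ubsch in \cite{BH} proposed to obtain the mirror of a Calabi-Yau hypersurface by transposing the matrix of exponents of its equation. Krawitz in \cite{krawitz} gave the corresponding rule for groups of diagonal symmetries, and Chiodo and Ruan in \cite{ChiodoRuan} established the expected symmetry of Hodge numbers. For K3 surfaces with a non-symplectic involution there is a finer notion of mirror pair, defined by means of lattices. It is due to Dolgachev \cite{dolgachev}, Voisin \cite{voisin} and Borcea \cite{Borcea}, and builds on work of Nikulin. Artebani, Boissi\`ere and Sarti in \cite{ABS} showed that the two constructions agree. The aim of this paper is to give a simpler proof of their theorem.

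For a potential $W$, write $\SL(W)$ for the group of its diagonal symmetries of determinant one and $J_W$ for the group generated by the grading operator. The transposes of $W$ and of a group $G$ are denoted by $W^T$ and $G^T$ (see section \ref{s:BHCR}).

\begin{theorem}[{\cite[Theorem 1.1]{ABS}}]\label{main}
Suppose that the non-degenerate invertible potential
$$W=x^2-f(y,z,w)$$
defines a K3 surface in a weighted projective space, and that $G$ is a group with $J_W\subset G\subset\SL(W)$. Set $\widetilde G=G/J_W$ and $\widetilde{G^T}=G^T/J_{W^T}$. Then $[W/\widetilde G]$ and $[W^T/\widetilde{G^T}]$ lie in Dolgachev-Voisin mirror families.

More precisely, let $X$ and $X^T$ be the minimal resolutions of the two quotients, and let $S$ and $S^T$ be the invariant lattices of the involutions induced on them by $x\mapsto -x$. If $S$ has invariants $(r,a,\delta)$, then $S^T$ has invariants $(20-r,a,\delta)$, and $S^\perp\cong U\oplus S^T$.
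\end{theorem}

The proof in \cite{ABS} lists all pairs $(W,G)$ and finds $(r,a,\delta)$ for each of them, in part by computer. Chiodo, Kalashnikov and Veniani in \cite{CKV} gave a uniform proof for $r$ and $a$. They deduce it from a mirror theorem valid in every dimension, which uses Krawitz's isomorphism and a Landau-Ginzburg/Calabi-Yau correspondence. They point out that their method does not seem to give $\delta$, and as far as we know the classification has remained the only proof for this invariant. The extensions to $x^n=f(y,z,w)$ in \cite{CLPS,CP,BCP} also compute the lattices on both sides and compare them. For general invertible potentials the analogous statement about diagonal automorphisms fails \cite{BCDP}.

We attach to $(W,G)$ two triangles $\Delta$ and $\nabla$, lying in dual lattices of rank two, which are exchanged by transposition. The interior lattice points of $\Delta$ count the genus of the fixed locus of the involution, and those of $\nabla$ count its components. Writing $\ell$ for the number of interior lattice points, we obtain
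\begin{equation}\label{ra}
r=10-\ell(\Delta)+\ell(\nabla),\qquad a=12-\ell(\Delta)-\ell(\nabla).
\end{equation}
The invariant $\delta$ vanishes exactly when the fixed locus is, modulo two, the divisor of a monomial. The exponent of this monomial is a non-zero vector in a plane over $\IZ/2\IZ$, and the non-zero vector orthogonal to it gives such a monomial on the mirror.

The argument treats all potentials and all groups at once, and uses no result of \cite{ABS} or \cite{CKV}. Besides basic surface theory it relies on the Kreuzer-Skarke normal form, on the genus formula for curves in toric surfaces, and on Nikulin's description of $(r,a,\delta)$.

Some of the ideas come from earlier work. The description of transposition as an exchange of monomials and toric rays is found in \cite{BK,clarke,borisov,shoemaker}. Artebani, Comparin and Guilbot in \cite{ACG} express it by pairs of polytopes and, extending \cite{batyrev}, read discrepancies from the Newton polytope. Our triangles are an analogue of their pairs for double covers. Double covers of blown-up toric surfaces are used in \cite[\S 5]{ABS} to compute individual cases. What we add is the comparison of the two triangles (Propositions \ref{interior} and \ref{even}) and the criterion for $\delta$ (Proposition \ref{delta}).

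Section \ref{s:BHCR} recalls the transposition rule. In section \ref{s:triangles} we define the two triangles and compare them. Section \ref{s:DV} states the facts we need on involutions and mirror lattices. In section \ref{s:cover} we determine the fixed locus and its class modulo two. Section \ref{s:proof} contains the proof of Theorem \ref{main} and two examples.

\section{The Berglund-H\"ubsch-Chiodo-Ruan construction}\label{s:BHCR}

\subsection{Invertible potentials}
We rename the variables $x_0,\dots,x_3$ and rescale them so that
$$W=x_0^2-\sum_{i=1}^3\prod_{j=1}^3x_j^{a_{ij}}.$$
The matrix $A=(a_{ij})$ is invertible over $\IQ$, and the origin is the only critical point of $W$. We put $A_W=\diag(2,A)$. Let $e_1,e_2,e_3$ be the standard basis of $\IQ^3$, let $e=e_1+e_2+e_3$, and denote the standard scalar product by a dot. The charges of $W$, that is the weights divided by the degree, are $(\frac12,q)$ with $q=A^{-1}e$. They are positive, and the K3 condition says that their sum is one:
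$$e\cdot q=\tfrac12.$$

By \cite[Theorem 1]{KS}, the non-degenerate invertible potentials are the sums, in disjoint sets of variables, of Fermat monomials $y^b$, chains $y_1^{b_1}y_2+\dots+y_{s-1}^{b_{s-1}}y_s+y_s^{b_s}$ and loops $y_1^{b_1}y_2+\dots+y_s^{b_s}y_1$. Thus we can order the monomials so that the following holds.
\begin{itemize}
\item[$(*)$] The diagonal entries of $A$ are positive and the others are $0$ or $1$. Each row and each column contains at most one off-diagonal $1$.
\end{itemize}
In fact $a_{ii}\geq3$, since otherwise $(Aq)_i<2e\cdot q=1$.

The potential $W^T$ is obtained by replacing $A$ with $A^T$. It has the same shape, so it is non-degenerate. Its charges are $(\frac12,p)$ with $p=(A^T)^{-1}e$, and $e\cdot p=e\cdot q=\frac12$. They are positive too. Indeed, if $c=\max_j|p_j|$, then $|1-a_{jj}p_j|\leq c$ for all $j$. This gives first $3c\leq 1+c$, and then $a_{jj}p_j\geq\frac12$.

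\subsection{The transposed group}
A group $G$ of diagonal symmetries of $W$ is described by the lattice
$$L=\{v\in\IQ^4\mid \diag(\exp(2\pi i v_0),\dots,\exp(2\pi i v_3))\in G\},$$
which satisfies $\IZ^4\subset L\subset A_W^{-1}\IZ^4$. The dual lattice $L^\vee\subset\IZ^4$ consists of the exponents of the $G$-invariant Laurent monomials. The transposed group $G^T$ of \cite{krawitz} is the group of symmetries of $W^T$ with lattice $L^T=(A_W^T)^{-1}L^\vee$. Thus
\begin{equation}\label{transpose}
L^\vee=A_W^TL^T,\qquad (L^T)^\vee=A_WL,
\end{equation}
and $(G^T)^T=G$. The inclusion $G\subset\SL(W)$ means that $(1,1,1,1)\in L^\vee$. The inclusion $J_W\subset G$ means that $(\frac12,q)\in L$, that is $(1,1,1,1)\in (L^T)^\vee$. We assume both from now on. Transposition exchanges them, so they also hold for $G^T$.

We recall why the minimal resolution $X$ of $W/\widetilde G$ is a K3 surface. We have $W/\widetilde G=V/\Gamma$, where $V=\{W=0\}\setminus\{0\}\subset\IC^4$ is smooth and $\Gamma=\IC^*\cdot G$ acts with finite stabilizers. The residue of $dx_0\wedge\dots\wedge dx_3/W$ is $\Gamma$-invariant. Contracting it with the Euler vector field gives a nowhere vanishing $2$-form on each local slice of the action, invariant under the stabilizer. So $V/\Gamma$ has Du Val singularities and trivial canonical sheaf. Moreover $H^1(V/\Gamma,\calO)=H^1(V,\calO)^\Gamma=0$, because the affine cone has depth three at its vertex. The same applies to $X^T$.

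\section{The two triangles}\label{s:triangles}

\subsection{Description of $\Delta$ and $\nabla$}
We define
$$
M=\{m\in\IQ^3\mid (0,m)\in L^\vee,\ m\cdot q=0\},\qquad
N=\{n\in\IQ^3\mid (0,n)\in L,\ e\cdot n=0\}.
$$
The elements $m\in M$ are the exponents of the $\Gamma$-invariant Laurent monomials $\chi^m=x_1^{m\cdot e_1}x_2^{m\cdot e_2}x_3^{m\cdot e_3}$. For $i,j=1,2,3$ we put
$$m_i=A^Te_i-2e,\qquad n_j=e_j-2q.$$
Then $m_i\cdot q=e\cdot n_j=0$ and
\begin{equation}\label{pairing}
m_i\cdot n_j=a_{ij}-2.
\end{equation}
Let $\Delta$ be the convex hull of the $m_i$ and $\nabla$ the convex hull of the $n_j$.

\begin{lemma}\label{dual}\text{}
\begin{itemize}
\item[1)] $M$ and $N$ are dual lattices of rank two.
\item[2)] $\Delta$ and $\nabla$ are triangles with vertices in $M$ and $N$ respectively, and each has the origin in its interior.
\item[3)] Replacing $(W,G)$ with $(W^T,G^T)$ exchanges $(M,\Delta)$ and $(N,\nabla)$, up to isomorphisms which preserve the pairing.
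\end{itemize}
\end{lemma}

\begin{proof}
1) Let $v=(v_0,v')\in L$. Both $2v_0$ and $v_0+e\cdot v'$ are integers, so $c=2e\cdot v'$ is an integer with the same parity as $2v_0$. Hence $v-c(\frac12,q)\in\IZ\times N$. This shows that $L$ is generated by $(1,0,0,0)$, $(\frac12,q)$ and $\{0\}\times N$. Therefore $N$ has rank two, and a vector $m\in q^\perp$ lies in $M$ if and only if $m\cdot N\subset\IZ$. The planes $q^\perp$ and $e^\perp$ are dual because $e\cdot q\neq0$.

2) The monomials of $f$ and $(x_1x_2x_3)^2=(x_0x_1x_2x_3)^2/x_0^2$ are $G$-invariant, so $m_i\in M$. Also $(0,n_j)=(1,e_j)-2(\frac12,q)\in L$, so $n_j\in N$. Both triples are translates of bases of $\IQ^3$, hence affinely independent. Finally $\sum p_im_i=0$ and $\sum q_jn_j=0$, with positive coefficients.

3) Let $M^T,N^T,m_j^T,n_i^T$ be the data of $(W^T,G^T)$. By \eqref{transpose} and the identity $p\cdot An=e\cdot n$, the matrix $A$ maps $N$ isomorphically onto $M^T$. It sends $n_j$ to $Ae_j-2e=m_j^T$. In the same way $A^T$ maps $N^T$ isomorphically onto $M$ and sends $n_i^T$ to $m_i$. The two maps are adjoint.
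\end{proof}

\subsection{Interior points}
For $n\in N$ and $m\in M$ we put
$$\varphi(n)=-\min_i\, m_i\cdot n,\qquad \psi(m)=-\min_j\, m\cdot n_j.$$
Away from the origin these are positive integers. By homogeneity, a vector $n$ with $\varphi(n)=1$ is primitive, and one with $\varphi(n)=2$ is primitive unless it lies in $2N$.

\begin{pro}\label{interior}
A point $n\in N$ lies in the interior of $\nabla$ if and only if $\varphi(n)\leq1$. If it lies on the boundary of $\nabla$, then $\varphi(n)=2$.
\end{pro}

\begin{proof}
Write $n=\sum t_jn_j$ with $\sum t_j=1$. By \eqref{pairing} we have $m_i\cdot n+2=(At)_i$. These integers are non-negative if $n\in\nabla$, and positive if $n$ is an interior point. So $\varphi(n)\leq2$ in the first case and $\varphi(n)\leq 1$ in the second.

It remains to show that if $(At)_i\geq1$ for all $i$, then all the $t_i$ are positive. Suppose that $t_i\leq0$. Then row $i$ of $A$ must have an off-diagonal $1$, say in column $j$, and
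$$t_j\geq1-a_{ii}t_i\geq 1-t_i.$$
So the third coordinate $t_k=1-t_i-t_j$ is not positive either. By the same reasoning row $k$ has an off-diagonal $1$ in a column whose coordinate is positive, and this can only be column $j$. This contradicts $(*)$.
\end{proof}

\subsection{Even triangles}
An {\it inner normal} of $\Delta$ is a primitive vector of $N$ whose minimum on $\Delta$ is attained along an edge.

\begin{definition}\label{defeven}
The triangle $\Delta$ is {\it even} if there is $\mu\in M$ such that
\begin{itemize}
\item[a)] $\mu\cdot n$ is odd for every primitive $n\in N$ with $\varphi(n)=2$;
\item[b)] $\mu\cdot n$ is even for every inner normal $n$ of $\Delta$ with $\varphi(n)=1$.
\end{itemize}
For $\nabla$ we make the same definitions, exchanging $M$ with $N$ and $\varphi$ with $\psi$.
\end{definition}

\begin{pro}\label{even}
The triangle $\Delta$ is even if and only if $\nabla$ is even.
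\end{pro}

\begin{proof}
By Lemma \ref{dual} it suffices to prove one implication. Let $\mu$ satisfy a) and b). By a) and Proposition \ref{interior}, $\mu$ is odd on every boundary lattice point of $\nabla$ which is not in $2N$. Such points exist, since consecutive lattice points of an edge differ by a primitive vector. Hence $\mu\notin2M$, and there is a unique non-zero class in $N/2N$ on which $\mu$ is even. Let $\nu\in N$ represent it. No boundary lattice point of $\nabla$ is congruent to $\nu$ modulo $2N$. We check that $\nu$ satisfies the two conditions for $\nabla$.

a) Let $m\in M$ be primitive with $\psi(m)=2$, and suppose that $m\cdot\nu$ is even. Then $m\equiv\mu$ modulo $2M$, because the rank is two. Choose $j$ with $m\cdot n_j=-2$. Then $\mu$ is even on the boundary point $n_j$, so $n_j=2n$ with $n\in N$ and $\varphi(n)=1$. By \eqref{pairing} all entries in column $j$ of $A$ are even, so the off-diagonal ones vanish by $(*)$. This means that $m_i\cdot n=-1$ for both indices $i\neq j$, so $n$ is an inner normal of $\Delta$. But $\mu\cdot n\equiv m\cdot n=-1$ modulo two, against condition b) for $\mu$.

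b) Let $m$ be an inner normal of $\nabla$ with $\psi(m)=1$. Two consecutive lattice points of the corresponding edge represent the two classes of $N/2N$ on which $m$ is odd. Neither is congruent to $\nu$, so $m\cdot\nu$ is even.
\end{proof}

\section{The Dolgachev-Voisin mirror symmetry}\label{s:DV}

\subsection{Non-symplectic involutions}
Let $\iota$ be a non-symplectic involution of a K3 surface $X$. Its fixed locus $X^\iota$ is a disjoint union of smooth curves. The invariant lattice $S\subset H^2(X,\IZ)$ is a primitive sublattice of $\Pic(X)$ of signature $(1,r-1)$, and it is $2$-elementary: $S^\vee/S\cong(\IZ/2\IZ)^a$. One sets $\delta=0$ if every element of $S^\vee$ has integral square, and $\delta=1$ otherwise.

\begin{theorem}[{\cite[\S 4, Theorem 4.2.2]{nikulinfactor}}]\label{nikulin}
If $X^\iota$ consists of a curve of genus $g$ and $k$ rational curves, then
$$r=11-g+k,\qquad a=11-g-k.$$
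Moreover $\delta=0$ exactly when the class of $X^\iota$ lies in $2H^2(X,\IZ)$.
\end{theorem}

\subsection{Mirror lattices}\label{mirror}
The families of K3 surfaces polarized by $S$ and by $S'$ are {\it mirror} if $S^\perp\cong U\oplus S'$, where $U$ is the hyperbolic plane and the complement is taken in $H^2(X,\IZ)$; see \cite{dolgachev,voisin}.

This holds whenever $S$ and $S'$ are invariant lattices with invariants $(r,a,\delta)$ and $(20-r,a,\delta)$. Indeed, the discriminant form of $S^\perp$ is opposite to that of $S$. So $S^\perp$ and $U\oplus S'$ are both even, indefinite and $2$-elementary, with signature $(2,20-r)$ and the same $a$ and $\delta$. By \cite[Theorem 3.6.2]{nikulinforms} these data determine such a lattice up to isometry.

\section{K3 surfaces as double covers of toric surfaces}\label{s:cover}
We return to the minimal resolution $X$ of $W/\widetilde G$, with the involution $\iota$ induced by $x_0\mapsto-x_0$. Let $\IT=\Spec\IC[M]$. The function $u=x_0/(x_1x_2x_3)$ is $\Gamma$-invariant, and $1,u$ is a basis of $\IC(V)$ over $\IC(x_1,x_2,x_3)$. Taking $\Gamma$-invariants we find
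\begin{equation}\label{field}
\IC(X)=\IC(\IT)\oplus u\,\IC(\IT),\qquad u^2=F:=\chi^{m_1}+\chi^{m_2}+\chi^{m_3}.
\end{equation}
The two summands are the eigenspaces of $\iota$.

\subsection{The fixed locus}
Choose a smooth projective toric surface $Z\supset\IT$ whose fan contains the rays through the inner normals of $\Delta$ and through the finitely many $n$ with $\varphi(n)\in\{1,2\}$. Let $D_n$ be the boundary curve of the ray with primitive generator $n$. We can assume that the curves $D_n$ with $\varphi(n)$ odd are disjoint. In fact $\varphi$ is linear on each cone, so blowing up the intersection of two of them inserts a ray $n+n'$ with $\varphi(n+n')$ even.

Let $C\subset Z$ be the closure of $\{F=0\}\subset\IT$. Since the $m_i$ are affinely independent, no non-empty sum of terms of $F$ vanishes together with its logarithmic derivatives at a point of $\IT$. In other words, $F$ is non-degenerate with respect to its Newton polygon $\Delta$. For such a polynomial the following facts are classical (\cite{khovanskii}, see also \cite{CV}). The curve $C$ is smooth and irreducible of genus $\ell(\Delta)$, and it avoids the torus-fixed points. It meets $D_n$ if and only if $n$ is an inner normal of $\Delta$, and then transversally. We have
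$$\ddiv(F)=C-\sum_n\varphi(n)D_n.$$

Let $Z'$ be the blow-up of $Z$ at all points $P\in C\cap D_n$ with $\varphi(n)$ odd. We call $E_P$ the exceptional curves and keep the names $C$, $D_n$ for the strict transforms. The order of $F$ along $E_P$ is $1-\varphi(n)$, which is even. So the curves of $Z'$ along which $F$ has odd order are smooth and disjoint, and the normalization $X'$ of $Z'$ in $\IC(X)$ is a smooth double cover branched along them.

Let $\theta$ be a non-zero translation-invariant $2$-form on $\IT$. On $Z'$ it has a simple pole along each $D_n$ and order zero along all other curves, including the $E_P$. For $\mu\in M$, the function $\chi^\mu$ has order $\mu\cdot n$ along $D_n$, and also along $E_P$ for $P\in D_n$. Consider on $X'$ the form
$$\omega=\theta/u.$$
Its order is $2\ord\theta+1-\ord F$ over a branch curve, and $\ord\theta-\frac12\ord F$ over any other curve of $Z'$. This gives Table \ref{orders}, which accounts for every irreducible curve of $X'$.

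\begin{table}[ht]
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\text{image in }Z'&\text{fixed by }\iota&\text{order of }\omega&\text{order of }u\chi^\mu\\
\hline
C&\text{yes}&0&1\\
\text{another curve meeting }\IT&\text{no}&0&0\\
D_n,\ \varphi(n)\text{ odd}&\text{yes}&\varphi(n)-1&2\mu\cdot n-\varphi(n)\\
D_n,\ \varphi(n)\text{ even}&\text{no}&\varphi(n)/2-1&\mu\cdot n-\varphi(n)/2\\
E_P,\ P\in C\cap D_n&\text{no}&(\varphi(n)-1)/2&\mu\cdot n-(\varphi(n)-1)/2
\end{array}
$$
\caption{The curves of $X'$}\label{orders}
\end{table}

Since $\varphi(n)\geq1$, the form $\omega$ is holomorphic. The K3 surface $X$ is the unique minimal model of $X'$, so the birational map $X'\dashrightarrow X$ is a composition of blow-downs, and $\omega$ is the pull-back of a nowhere vanishing form on $X$. The contracted curves are therefore exactly those along which $\omega$ vanishes. Hence {\it the curves of $X$ correspond to the curves in Table \ref{orders} along which $\omega$ has order zero}. Also $\iota^*\omega=-\omega$, so $\iota$ is non-symplectic.

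\begin{pro}\label{fixed}
The fixed locus $X^\iota$ consists of a curve of genus $\ell(\Delta)$ and $\ell(\nabla)-1$ rational curves.
\end{pro}

\begin{proof}
By Table \ref{orders}, the fixed curves of $X$ are a copy of $C$ and a copy of $D_n\cong\IP^1$ for each $n\in N$ with $\varphi(n)=1$. By Proposition \ref{interior}, these $n$ are the interior lattice points of $\nabla$ other than the origin.
\end{proof}

\subsection{The invariant $\delta$}

\begin{pro}\label{delta}
We have $\delta=0$ if and only if $\Delta$ is even.
\end{pro}

\begin{proof}
For $\mu\in M$ consider the following congruence between divisors on $X$:
\begin{equation}\label{congruence}
\ddiv(u\chi^\mu)\equiv X^\iota\pmod 2.
\end{equation}
It always holds along the curves in the first three rows of Table \ref{orders}. The curves of $X$ in the fourth row come from the primitive $n$ with $\varphi(n)=2$, and there the congruence says that $\mu\cdot n$ is odd. Those in the fifth row come from the inner normals $n$ with $\varphi(n)=1$, and there it says that $\mu\cdot n$ is even. So $\Delta$ is even if and only if \eqref{congruence} holds for some $\mu$. In that case $\delta=0$ by Theorem \ref{nikulin}.

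Conversely, assume that $\delta=0$. As $\Pic(X)$ is a primitive sublattice of $H^2(X,\IZ)$, we have $X^\iota\sim2D$ for a divisor $D$, whose class is $\iota$-invariant. We can take $D$ itself to be invariant. To see this, choose an invariant ample divisor $H$ with $|D+H|\neq\emptyset$. The involution has a fixed point $D'$ in this projective space, and we replace $D$ with $D'-H$.

Now write $X^\iota-2D=\ddiv(h)$. This divisor is invariant, so $\iota^*h=\pm h$. The function $h$ has odd order along the ramification curve over $C$, hence $h\notin\IC(\IT)$. By \eqref{field} we get $h=uh_0$ with $h_0\in\IC(\IT)$. Over $\IT\setminus C$ the cover is unramified and $u$ is a unit, so $h_0$ has even order along every curve of $\IT$ other than $C$. The ring $\IC[M]$ is factorial and its units are the non-zero multiples of monomials. Thus $h_0=\chi^\mu F^sh_1^2$ for some $\mu\in M$, $s\in\IZ$ and $h_1\in\IC(\IT)$. Then $h=u\chi^\mu(u^sh_1)^2$, and \eqref{congruence} holds.
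\end{proof}

\section{The mirror symmetry for K3 surfaces}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{fixed} and Theorem \ref{nikulin} give the formulas \eqref{ra}:
$$r=10-\ell(\Delta)+\ell(\nabla),\qquad a=12-\ell(\Delta)-\ell(\nabla).$$
By Lemma \ref{dual}, the results of section \ref{s:cover} hold for $X^T$ with $\Delta$ and $\nabla$ exchanged. So the invariants $(r^T,a^T,\delta^T)$ of $S^T$ satisfy $r^T=20-r$ and $a^T=a$. By Propositions \ref{delta} and \ref{even},
$$\delta=0\iff\Delta\text{ is even}\iff\nabla\text{ is even}\iff\delta^T=0.$$
Hence $S^T$ has invariants $(20-r,a,\delta)$, and $S^\perp\cong U\oplus S^T$ by subsection \ref{mirror}.
\end{proof}

The following examples are not needed for the proof. They recover some entries of the tables in \cite{ABS}.

\begin{example}
Let $f=y^3z+z^9w+w^{10}$, so that $W\subset\IP(5,3,1,1)$, and let $G=J_W$. The lattice $N$ is generated by the $n_j$, with the relation $3n_1+n_2+n_3=0$. In suitable dual bases the vertices are
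$$\nabla:\ (0,1),\ (1,0),\ (-1,-3),\qquad \Delta:\ (-1,1),\ (7,-2),\ (-2,-2).$$
Thus $\ell(\Delta)=9$ and $\ell(\nabla)=2$. The vertices of $\nabla$ represent the three non-zero classes of $N/2N$, so condition a) of Definition \ref{defeven} cannot hold. The invariants are $(3,1,1)$ for $X$ and $(17,1,1)$ for $X^T$. These are the chain cases No.~3a and No.~28 of \cite{ABS}.
\end{example}

\begin{example}
Let $f=y^4+z^8+w^8$, so that $W\subset\IP(4,2,1,1)$ and $2n_1+n_2+n_3=0$. This is the Fermat case No.~30 of \cite{ABS}. We compare two groups for which the invariants differ only in $\delta$.

If $G$ is generated by $J_W$ and $\diag(-1,-1,1,1)$, then $N$ is generated by $n_1/2$ and $n_2$. The vertices are
$$\nabla:\ (0,-2),\ (1,0),\ (-1,4),\qquad \Delta:\ (-2,-1),\ (6,1),\ (-2,1),$$
and $\ell(\Delta)=\ell(\nabla)=3$. The primitive vectors with $\varphi=2$ are $(1,0)$ and $(-1,4)$, and the only inner normal of $\Delta$ with $\varphi=1$ is $(0,-1)$. So $\mu=(1,0)$ satisfies a) and b), and $(r,a,\delta)=(10,6,0)$.

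If $G$ is generated by $J_W$ and $\diag(-1,1,-1,1)$, then $N$ is generated by $n_1$ and $n_2/2$. The vertices are
$$\nabla:\ (0,-1),\ (2,0),\ (-2,2),\qquad \Delta:\ (-1,-2),\ (3,2),\ (-1,2),$$
and again $\ell(\Delta)=\ell(\nabla)=3$. The inner normals $(1,0)$ and $(-1,1)$ have $\varphi=1$ and generate $N$. So b) forces $\mu\in2M$, and a) fails at $(0,-1)$. Thus $(r,a,\delta)=(10,6,1)$.
\end{example}

\end{document}
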